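\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tens}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}

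\title[Braided quantum $\mathrm{SU}(2)$ group]{Braided quantum $\mathrm{SU}(2)$ group -- a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krajczok and So{\l}tan described the Haar measure, the antipode with its polar decomposition, and the braided flip of the braided quantum group $\mathrm{SU}_q(2)$ for complex $q$ with $0<|q|<1$. We derive their results directly from the defining relations, using neither the bosonization nor the theory of compact quantum groups. The argument for the flip also gives more: the flip is bounded only if $\zeta=q/\overline{q}$ is a root of unity, and then its norm and its completely bounded norm both equal the square root of the order of $\zeta^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Woronowicz's quantum group $\SU_q(2)$ (\cite{su2}) depends on a real parameter. Kasprzak, Meyer, Roy and Woronowicz (\cite{KMRW}) showed that the parameter may be complex, provided that the comultiplication takes values in a tensor product twisted by $\zeta=q/\overline{q}$. The structure of the resulting braided compact quantum group was worked out by Krajczok and So{\l}tan in \cite{KS}. That paper does not single out one main theorem, so we collect its principal results on $\SU_q(2)$ in Theorem \ref{thm-main} and prove all of them. Its comparison of the two definitions of the braided tensor product, and of the bosonization, is reproved in the appendix.

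The proofs in \cite{KS} pass through the bosonization, which is a version of the compact quantum group $\mathrm{U}_q(2)$. They use a linear basis of its Hopf algebra, its Haar measure and the classification of its irreducible representations. A second route starts from the work of Habbestad and Neshveyev (\cite{HN}, see also \cite{BS}), who obtain the braided Hopf $*$-algebra by transmutation of the ordinary quantum $\SU(2)$. The coalgebra is unchanged by transmutation, so invariant functionals and comodules can then be imported from the real case. We need neither reduction, and the real case is proved along with the others. There are three simplifications.

First, we define the Haar measure by the formula known for real $q$ (\cite{CMP}) and check invariance by hand. The KMS property and the unitarity of the fundamental matrix give a recursion which settles invariance on the powers of $\gamma^*\gamma$ (Lemma \ref{lem-rec}). The braiding drops out of this calculation. The Cauchy--Schwarz type argument familiar from \cite{CQGs} then gives both invariance properties on the whole algebra. For real $q$, a direct proof based on a trace property and on the action of $\mathcal{U}_q(\mathfrak{su}_2)$ can be found in \cite[Section 6.3]{SW}.

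Next, we read the polar decomposition $S=R\circ\tau_{-\ii/2}\circ\vartheta^{-1}$ discovered in \cite{KS} as the \emph{definition} of $S$. The map $R$ comes from the universal property of the \cst-algebra, so it is bounded from the start, and $S$ is obtained by rescaling it in each degree. In the non-braided setting this order of construction is used, for instance, in \cite{VD}.

Finally, it is shown in \cite{KS} that the braided flip is completely bounded exactly when $\zeta$ is a root of unity, with c.b.~norm at most the square of the order of $\zeta$. The proof relies on completely bounded multipliers, weak almost periodicity and transference for quantum tori. We keep two of its ideas, namely clock and shift matrices for the upper bound and test elements built from $\gamma$ for the lower bound. The rest is replaced by one vector functional and the norm of a Fourier matrix, in the spirit of the classical passage from Fourier to Schur multipliers (cf.~\cite{NR}). This yields the exact norm and excludes mere boundedness in the remaining cases. These two refinements are the only statements below which go beyond \cite{KS}.

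\subsection{Notational conventions}
Throughout, $q\in\CC$ and $r=|q|$ satisfy $0<r<1$, and $\zeta=q/\overline{q}$. Powers of $\zeta$ are taken with the principal logarithm. Tensor products of \cst-algebras are minimal. In any formula containing $\deg(a)$ the element $a$ is assumed homogeneous. Apart from standard facts on operator algebras, the proof of Theorem \ref{thm-main} uses only the construction of $\SU_q(2)$ recalled in Section \ref{sect-def}.

\section{The braided quantum group \texorpdfstring{$\SU_q(2)$}{SUq(2)}}

\subsection{Definition}\label{sect-def}
Let $A$ be the universal unital \cst-algebra with generators $\alpha,\gamma$ for which $u=\left[\begin{smallmatrix}\alpha&-q\gamma^*\\\gamma&\alpha^*\end{smallmatrix}\right]$ is unitary. Writing $x=\gamma^*\gamma$, this means
\begin{equation}\label{eq-rel}
\alpha^*\alpha=\I-x,\quad\alpha\alpha^*=\I-r^2x,\quad\gamma\gamma^*=x,\quad
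\alpha\gamma=\overline{q}\gamma\alpha,\quad\alpha\gamma^*=q\gamma^*\alpha.
\end{equation}
In particular $\alpha x=r^2x\alpha$. By \eqref{eq-rel}, the $*$-algebra $\cA$ generated by $\alpha$ and $\gamma$ is spanned by the \emph{monomials} $\alpha^n\gamma^m\gamma^{*k}$ and $\alpha^{*n}\gamma^m\gamma^{*k}$. The group $\TT$ acts on $A$ with $\deg(\alpha)=0$ and $\deg(\gamma)=1$, so that $\deg(u_{ij})=i-j$.

Let $\C(\TT^2_\zeta)$ be the universal \cst-algebra generated by unitaries $U,V$ with $UV=\zeta VU$. The braided tensor product $A\boxtimes A$ is the closed span of $\iota_1(A)\iota_2(A)$ in $\C(\TT^2_\zeta)\tens A\tens A$, where
\[
\iota_1(a)=U^{\deg(a)}\tens a\tens\I,\qquad\iota_2(b)=V^{\deg(b)}\tens\I\tens b.
\]
It is graded by total degree, it is functorial for equivariant morphisms, and
\begin{equation}\label{eq-comm}
\iota_2(b)\iota_1(a)=\zeta^{-\deg(a)\deg(b)}\iota_1(a)\iota_2(b).
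\end{equation}
By \cite[Theorem 1.1]{KMRW} there is an equivariant, coassociative, unital $*$-homomorphism $\Delta\colon A\to A\boxtimes A$ with $\Delta(u_{ij})=\sum_k\iota_1(u_{ik})\iota_2(u_{kj})$.

The elements $U^nV^m$ are linearly independent, so $a\tens b\mapsto\iota_1(a)\iota_2(b)$ is injective on the algebraic tensor square of $\cA$, and similarly for three factors. We may therefore use Sweedler notation $\Delta(a)=\sum\iota_1(a_{(1)})\iota_2(a_{(2)})$ on $\cA$, with homogeneous legs. Then \eqref{eq-comm} gives
\begin{equation}\label{eq-bialg}
\Delta(ab)=\sum\zeta^{-\deg(a_{(2)})\deg(b_{(1)})}\iota_1(a_{(1)}b_{(1)})\iota_2(a_{(2)}b_{(2)}).
\end{equation}
The \emph{braided flip} is the linear map on the span of $\iota_1(\cA)\iota_2(\cA)$ given by
\[
\chi\bigl(\iota_1(a)\iota_2(b)\bigr)=\iota_2(a)\iota_1(b).
\]
With the action $k\cdot a=\zeta^{-k\deg(a)}a$ of $\ZZ$, the graded space $\cA$ is an object of the category ${}^\ZZ_\ZZ\mathcal{YD}$ of Yetter--Drinfeld modules over $\CC[\ZZ]$. Its braiding is $\chi$, and degree preserving linear maps are morphisms.

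A finite-dimensional \emph{unitary representation} of $\SU_q(2)$ is a unitary matrix $v=[v_{ij}]$ over $A$ such that $\Delta(v_{ij})=\sum_k\iota_1(v_{ik})\iota_2(v_{kj})$ and $\deg(v_{ij})=n_i-n_j$ for some integers $n_i$. This is the definition of \cite{KMRW,KS} written in an eigenbasis for $\TT$.

\subsection{Slice maps and gauge automorphisms}
A $\TT$-invariant state $\varphi$ on $A$ vanishes in non-zero degrees. Hence $\id\tens\id\tens\varphi$ sends $\iota_1(a)\iota_2(b)$ to $\varphi(b)\,U^{\deg(a)}\tens a$, which lies in a copy of $A$. We obtain a u.c.p.~map
\[
\id\boxtimes\varphi\colon A\boxtimes A\to A,\qquad\iota_1(a)\iota_2(b)\mapsto\varphi(b)a.
\]
Like the ordinary slice map, it is a bimodule map over the first factor, and it is faithful if $\varphi$ is. The map $\varphi\boxtimes\id$ is defined symmetrically.

The character $\eps$ with $\eps(u_{ij})=\delta_{ij}$ is $\TT$-invariant. Its slice maps are multiplicative, so evaluating on $u$ shows that $(\eps\boxtimes\id)\circ\Delta=\id=(\id\boxtimes\eps)\circ\Delta$. Together with \eqref{eq-bialg}, this says that $\cA$ is a bialgebra in ${}^\ZZ_\ZZ\mathcal{YD}$.

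For $\lambda,\mu\in\TT$ let $\theta_{\lambda,\mu}$ be the automorphism of $A$ with $\alpha\mapsto\lambda\mu\alpha$ and $\gamma\mapsto\overline{\lambda}\mu\gamma$, that is
\[
u\longmapsto\operatorname{diag}(\lambda,\overline{\lambda})\,u\,\operatorname{diag}(\mu,\overline{\mu}).
\]
These automorphisms form an action of $\TT^2$ which contains the action of $\TT$. Evaluating on $u$ we get
\begin{equation}\label{eq-gauge}
\Delta\circ\theta_{\lambda,\mu}=(\theta_{\lambda,\nu}\boxtimes\theta_{\overline{\nu},\mu})\circ\Delta,\qquad\lambda,\mu,\nu\in\TT.
\end{equation}
For real $t$ and $\lambda=r^{-\ii t}$ put $\sigma_t=\theta_{\lambda,\lambda}$ and $\tau_t=\theta_{\lambda,\overline{\lambda}}$. Thus
\[
\sigma_t(\alpha)=r^{-2\ii t}\alpha,\quad\sigma_t(\gamma)=\gamma,\qquad
\tau_t(\alpha)=\alpha,\quad\tau_t(\gamma)=r^{2\ii t}\gamma.
\]
On $\cA$ both groups extend analytically to complex $t$. Following \cite{KS}, we define the \emph{residual mapping} on $\cA$ by $\vartheta(a)=\zeta^{\deg(a)^2/2}a$.

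\subsection{The main theorem}

\begin{theorem}\label{thm-main}
\hspace*{\fill}
\begin{enumerate}
\item\label{m-haar} There is a unique $\TT$-invariant state $\bh$ on $A$ with
\[
(\id\boxtimes\bh)\Delta(a)=\bh(a)\I=(\bh\boxtimes\id)\Delta(a),\qquad a\in A.
\]
It is a faithful KMS state with modular group $\sigma$. We have $\bh(x^m)=\frac{1-r^2}{1-r^{2m+2}}$, and $\bh$ vanishes on all other monomials.
\item\label{m-tau} The groups $\sigma$ and $\tau$ commute, preserve $\bh$ and satisfy
\begin{align*}
\Delta\circ\tau_t&=(\tau_t\boxtimes\tau_t)\circ\Delta=(\sigma_t\boxtimes\sigma_{-t})\circ\Delta,\\
\Delta\circ\sigma_t&=(\tau_t\boxtimes\sigma_t)\circ\Delta=(\sigma_t\boxtimes\tau_{-t})\circ\Delta.
\end{align*}
\item\label{m-R} There is an equivariant $*$-anti-automorphism $R$ of $A$ with $R(\alpha)=\alpha^*$ and $R(\gamma)=-\zeta^{1/2}\frac{\overline{q}}{r}\gamma$. It satisfies $R^2=\id$ and $\bh\circ R=\bh$.
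\item\label{m-S} The map $S=R\circ\tau_{-\ii/2}\circ\vartheta^{-1}$ is the unique unital, degree preserving linear map on $\cA$ with
\[
S(u_{ij})=u_{ji}^*,\qquad S(ab)=\zeta^{-\deg(a)\deg(b)}S(b)S(a).
\]
It is an antipode, so $\cA$ is a Hopf algebra in ${}^\ZZ_\ZZ\mathcal{YD}$. Moreover $\bh\circ S=\bh$ and $*\circ S\circ*\circ S=\id$.
\item\label{m-rep} $\cA$ is the span of the matrix elements of the finite-dimensional unitary representations, and $S(v_{ij})=v_{ji}^*$ for each such representation $v$. Moreover $\Delta\circ S=(S\boxtimes S)\circ\chi\circ\Delta$.
\item\label{m-vN} Let $M$ be the von Neumann algebra generated by $A$ in the GNS representation of $\bh$. Then $\bh$, $\Delta$, $R$, $\sigma$, $\tau$ and the action of $\TT$ extend normally to $M$. The extended actions are point-weak${}^*$ continuous, and $\bh$ remains faithful and invariant.
\item\label{m-flip} The flip $\chi$ extends to a bounded map on $A\boxtimes A$ if and only if $\zeta$ is a root of unity. In that case $\|\chi\|=\|\chi\|_{\cb}=\sqrt{d}$, where $d$ is the order of $\zeta^2$.
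\end{enumerate}
\end{theorem}

Parts \eqref{m-haar}--\eqref{m-vN} are proved in Section \ref{sect-proofs}. Part \eqref{m-flip} is proved in Appendix \ref{app-flip}.

\section{Proofs of the structural results}\label{sect-proofs}

\subsection{The Haar measure}
We begin by noting that
\begin{equation}\label{eq-sp}
\Sp(x)=\{0\}\cup\{r^{2k}\mid k\ge0\}.
\end{equation}
The inclusion $\supseteq$ follows from the representation $\alpha e_k=\sqrt{1-r^{2k}}\,e_{k-1}$, $\gamma e_k=\overline{q}^{\,k}e_k$ on $\ell^2(\ZZ_+)$. Conversely, $\I-x=\alpha^*\alpha$ and $\I-r^2x=\alpha\alpha^*$ have the same non-zero spectrum, so $\lambda\in\Sp(x)\setminus\{1\}$ implies $r^{-2}\lambda\in\Sp(x)$. Since $x$ is bounded, iterating this from a non-zero $\lambda$ must lead to $1$.

Each monomial is an eigenvector for $\theta$, and only the powers of $x$ are fixed. Averaging over $\theta$ is therefore a faithful conditional expectation $E$ of $A$ onto $\cst(\I,x)=\C(\Sp(x))$ which kills all other monomials. Define
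\[
\bh(a)=(1-r^2)\sum_{k\ge0}r^{2k}E(a)(r^{2k}),\qquad a\in A.
\]
This is a $\theta$-invariant state with the values stated in \eqref{m-haar}. It is faithful by \eqref{eq-sp}.

\begin{lemma}\label{lem-KMS}
We have $\bh(ab)=\bh(\sigma_\ii(b)a)$ for $a,b\in\cA$. Hence $\bh$ is a KMS state with modular group $\sigma$.
\end{lemma}

\begin{proof}
The set of $b$ for which the identity holds for all $a$ is an algebra. So let $b$ be a generator and $a$ a monomial. Both sides vanish unless $ab$ is fixed by $\theta$, and we assume that it is. If $b$ is $\gamma$ or $\gamma^*$, then $a$ commutes with $b=\sigma_\ii(b)$. If $b=\alpha$, then $a$ is a multiple of $x^m\alpha^*$. With $c_m=\bh(x^m)$ we have
\[
\bh(x^m\alpha^*\alpha)=c_m-c_{m+1},\qquad
r^2\bh(\alpha x^m\alpha^*)=r^{2m+2}(c_m-r^2c_{m+1}).
\]
These agree because $(1-r^{2m+2})c_m$ does not depend on $m$. The case $b=\alpha^*$ follows by taking adjoints.
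\end{proof}

Put $P=(\id\boxtimes\bh)\circ\Delta$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem-rec}
For $a\in\cA$ of degree $0$ we have
\begin{equation}\label{eq-rec}
P(\gamma^*a\gamma+r^2\alpha a\alpha^*)=r^2\gamma^*P(a)\gamma+\alpha P(a)\alpha^*.
\end{equation}
Consequently $P(x^m)=\bh(x^m)\I$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Let $Z$ be a homogeneous element of the span of $\iota_1(\cA)\iota_2(\cA)$, and let $b\in\cA$ satisfy $\deg(Z)+\deg(b)=0$. Then
\begin{equation}\label{eq-cyc}
(\id\boxtimes\bh)\bigl(Z\,\iota_2(b)\bigr)=(\id\boxtimes\bh)\bigl(\iota_2(\sigma_\ii(b))\,Z\bigr).
\end{equation}
Indeed, take $Z=\iota_1(a')\iota_2(b')$. If $\deg(a')\neq0$, then $\deg(b'b)\neq0$ and both sides vanish. Otherwise $\iota_1(a')$ commutes with $\iota_2(A)$, and Lemma \ref{lem-KMS} applies.

We have $\sigma_\ii(u_{lj})=f_lf_ju_{lj}$, where $f_1=r$ and $f_2=r^{-1}$. Put $Y_{kl}=\iota_1(u_{2k}^*)\Delta(a)\iota_1(u_{2l})$, an element of degree $k-l$. Using \eqref{eq-cyc} and then $uu^*=\I$, we get
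\begin{align*}
\sum_jf_j^{-1}P(u_{2j}^*au_{2j})
&=\sum_{j,k,l}f_j^{-1}(\id\boxtimes\bh)\bigl(\iota_2(u_{kj}^*)\,Y_{kl}\,\iota_2(u_{lj})\bigr)\\
&=\sum_{j,k,l}f_l\,(\id\boxtimes\bh)\bigl(\iota_2(u_{lj}u_{kj}^*)\,Y_{kl}\bigr)\\
&=\sum_kf_k\,(\id\boxtimes\bh)(Y_{kk})=\sum_kf_k\,u_{2k}^*P(a)u_{2k}.
\end{align*}
Multiplied by $r$, this is \eqref{eq-rec}.

If $P(a)$ is a scalar, the right-hand side of \eqref{eq-rec} equals $P(a)$, since $r^2x+\alpha\alpha^*=\I$. For $a=x^m$ the argument of $P$ on the left is
\[
r^{2m+2}x^m+(1-r^{2m+4})x^{m+1}.
\]
By induction every $P(x^m)$ is a scalar, and $\eps\circ P=\bh$ identifies this scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}\eqref{m-haar}]
The state $\bh\circ P$ is $\theta$-invariant by \eqref{eq-gauge}, and it agrees with $\bh$ on the powers of $x$. Hence $\bh\circ P=\bh$, and coassociativity gives $P^2=P$ on $\cA$.

Let $a\in\cA$, $b=P(a)$ and $Y=\Delta(b)-\iota_1(b)$. Since $P(b)=b$,
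\[
(\id\boxtimes\bh)(Y^*Y)=P(b^*b)-P(b)^*b-b^*P(b)+b^*b=P(b^*b)-b^*b.
\]
The state $\bh$ vanishes on the right-hand side, so $Y=0$ by faithfulness. Applying $\eps\boxtimes\id$ to $Y$ yields $b=\eps(b)\I=\bh(a)\I$.

The map $Q=(\bh\boxtimes\id)\circ\Delta$ satisfies $\bh\circ Q=\bh\circ P=\bh$. The same argument with the two legs exchanged therefore gives $Q(a)=\bh(a)\I$. Both identities extend to $A$ by continuity. If $\bh'$ is another such state, then $\bh'=\bh\circ(\id\boxtimes\bh')\circ\Delta=\bh'\circ Q=\bh$.
\end{proof}

\subsection{The scaling group}

\begin{proof}[Proof of Theorem \ref{thm-main}\eqref{m-tau}]
Both groups are subgroups of $\theta$, which is abelian and preserves $\bh$. The four identities are the cases $\lambda=r^{-\ii t}$ and $\mu,\nu\in\{\lambda,\overline{\lambda}\}$ of \eqref{eq-gauge}.
\end{proof}

\subsection{The unitary antipode and the antipode}

\begin{proof}[Proof of Theorem \ref{thm-main}\eqref{m-R}]
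The number $c=-\zeta^{1/2}\overline{q}/r$ satisfies $c^2=1$. The pair $\alpha^*,c\gamma$ fulfils \eqref{eq-rel} in the opposite algebra of $A$: the first three relations are unchanged, and each of the last two becomes the adjoint of the other. Universality gives a $*$-anti-homomorphism $R$. It preserves degrees, and $R^2=\id$ holds on the generators. It fixes each $x^m$ and sends any other monomial to a multiple of a monomial which is not a power of $x$. Thus $\bh\circ R=\bh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}\eqref{m-S}]
By definition
\begin{equation}\label{eq-S}
S(a)=r^n\zeta^{-n^2/2}R(a),\qquad n=\deg(a).
\end{equation}
This gives $S(\alpha)=\alpha^*$, $S(\alpha^*)=\alpha$, $S(\gamma)=-\overline{q}\gamma$ and $S(\gamma^*)=-q^{-1}\gamma^*$, that is $S(u_{ij})=u_{ji}^*$. The rule for $S(ab)$ follows from $(n+m)^2/2=n^2/2+m^2/2+nm$. These two properties clearly determine $S$. In $S(S(a)^*)$ the scalar factors from \eqref{eq-S} cancel, leaving $a^*$. Also $\bh\circ S=\bh$, because $S=R$ in degree $0$ and $\bh$ vanishes in the other degrees.

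It remains to prove that
\begin{equation}\label{eq-antipode}
\sum S(a_{(1)})a_{(2)}=\eps(a)\I=\sum a_{(1)}S(a_{(2)}),\qquad a\in\cA.
\end{equation}
For $a=u_{ij}$ this is unitarity of $u$. Suppose that it holds for homogeneous $a$ and $b$. By \eqref{eq-bialg}, the two sums for $ab$ are
\[
\sum\zeta^{-\deg(a)\deg(b_{(1)})}S(b_{(1)})S(a_{(1)})a_{(2)}b_{(2)}
\]
and
\[
\sum\zeta^{-\deg(a_{(2)})\deg(b)}a_{(1)}b_{(1)}S(b_{(2)})S(a_{(2)}).
\]
Summing the inner factors produces $\eps(a)$ and $\eps(b)$, respectively. As $\eps$ vanishes in non-zero degrees, the phases disappear and both sums equal $\eps(a)\eps(b)\I$.
\end{proof}

\subsection{Representation theory}

\begin{proof}[Proof of Theorem \ref{thm-main}\eqref{m-rep}]
Let $v,w$ be unitary representations with weights $(n_i)$ and $(m_k)$. Their tensor product (cf.~\cite[Proposition 5.3]{KMRW}) is the matrix whose entry in position $((i,k),(j,l))$ is $\zeta^{-n_j(m_k-m_l)}v_{ij}w_{kl}$. It is unitary, being the product of $v\tens\I$ and a block diagonal matrix whose blocks are unitary conjugates of $w$. It is a representation by \eqref{eq-comm} and the identity
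\[
n_j(m_k-m_l)+(n_{j'}-n_j)(m_k-m_{l'})=n_{j'}(m_k-m_{l'})+n_j(m_{l'}-m_l).
\]
So the matrix elements of the tensor powers of $u$ span $\cA$.

Conversely, for $b\in\cA$ equation \eqref{eq-antipode} gives $\iota_2(b)=\sum\iota_1(S(b_{(1)}))\Delta(b_{(2)})$. Taking adjoints and using invariance of $\bh$, we find that
\begin{equation}\label{eq-strong}
(\id\boxtimes\bh)\bigl(\Delta(a)\iota_2(b^*)\bigr)=\sum\bh(ab_{(2)}^*)\,S(b_{(1)})^*\in\cA
\end{equation}
for every $a\in A$. Let $F$ be the span of the entries of a finite-dimensional unitary representation $v$. Since $\bh$ is faithful, the functionals $\bh(\,\cdot\,b^*)$ with $b\in\cA$ separate the points of $F$, and so they exhaust $F^*$. Choose $b$ with $\bh(\,\cdot\,b^*)=\eps$ on $F$. For $a=v_{ij}$ the left-hand side of \eqref{eq-strong} is then $\sum_kv_{ik}\eps(v_{kj})=v_{ij}$. Thus $v_{ij}\in\cA$.

The last equality also shows that $\eps(v_{ij})=\delta_{ij}$, because $v$ is invertible. By \eqref{eq-antipode} the matrix $[S(v_{ij})]$ is therefore $v^{-1}=v^*$. Finally,
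\[
\Delta\bigl(S(v_{ij})\bigr)=\Delta(v_{ji})^*=\sum_k\iota_2\bigl(S(v_{ik})\bigr)\iota_1\bigl(S(v_{kj})\bigr)=(S\boxtimes S)\chi\Delta(v_{ij}),
\]
and the elements $v_{ij}$ span $\cA$.
\end{proof}

\subsection{The von Neumann algebra}

\begin{proof}[Proof of Theorem \ref{thm-main}\eqref{m-vN}]
The normal extension of a KMS state is faithful (\cite[Corollary 5.3.9]{BR}). Let $\Lambda$ be the GNS map. Since $\theta$ preserves $\bh$, it is implemented by the strongly continuous unitary group $\Lambda(a)\mapsto\Lambda(\theta_{\lambda,\mu}(a))$. Since $R$ preserves $\bh$, the formula $J\Lambda(a)=\Lambda(R(a)^*)$ defines an antiunitary involution, and $R(a)=Ja^*J$. This extends $\theta$ and $R$ to $M$.

Let $\operatorname{tr}$ be the canonical trace of $\C(\TT^2_\zeta)$. On the weak closure $M\,\overline{\boxtimes}\,M$ of $A\boxtimes A$, the state $\operatorname{tr}\tens\bh\tens\bh$ is normal and faithful, and its composition with $\Delta$ is $\bh\circ P=\bh$. A unital $*$-homomorphism which intertwines faithful normal states extends normally to the weak closures, so $\Delta$ extends to $M$. The slice maps are normal, and hence invariance passes from $A$ to $M$.
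\end{proof}

\appendix

\section{Appendices}

\subsection{The braided flip}\label{app-flip}

\begin{proof}[Proof of Theorem \ref{thm-main}\eqref{m-flip}]
\emph{Upper bound.} Suppose that $\zeta^2$ has finite order $d$. On $\ell^2(\ZZ/d\ZZ)$ define $U_0\delta_k=\zeta^{2k}\delta_k$ and $V_0\delta_k=\delta_{k+1}$. Then $U_0V_0=\zeta^2V_0U_0$, so there is a $*$-homomorphism
\[
\Phi\colon\C(\TT^2_\zeta)\to\C(\TT^2_\zeta)\tens\Mat_d(\CC),\qquad U\mapsto V\tens U_0,\quad V\mapsto U\tens V_0.
\]
The functional $\omega(T)=\langle\delta_0\,|\,T\sum_k\delta_k\rangle$ has norm $\sqrt{d}$ and equals $1$ on every $U_0^nV_0^m$. So $(\id\tens\omega)\circ\Phi$ maps $U^nV^m$ to $V^nU^m$ and has c.b.~norm at most $\sqrt{d}$. Its tensor product with the ordinary flip of $A\tens A$ extends $\chi$. Hence $\|\chi\|_{\cb}\le\sqrt{d}$.

\emph{Lower bound.} Now let $\zeta$ be arbitrary, and suppose that $\chi$ has a bounded extension. Every homogeneous element of $A$ is a limit of elements of $\cA$ of the same degree. By \eqref{eq-comm} and continuity,
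\begin{equation}\label{eq-chi}
\chi\bigl(\iota_2(b)\iota_1(a)\bigr)=\zeta^{-2\deg(a)\deg(b)}\iota_1(b)\iota_2(a)
\end{equation}
for all homogeneous $a,b\in A$.

By \eqref{eq-sp}, the spectral projection $p$ of $x$ at $1$ is a non-zero element of $A$. The element $g=\gamma p$ has degree $1$ and satisfies $g^*g=gg^*=p$. We put $g^0=p$. From \eqref{eq-rel} we get
\[
x\,\alpha^{*j}p=r^{2j}\alpha^{*j}p,\qquad p\,\alpha^j\alpha^{*j}p=\prod_{i=1}^j(1-r^{2i})\,p.
\]
Normalizing $\alpha^{*j}p$ thus gives elements $w_j$ of degree $0$ with $w_j^*w_k=\delta_{jk}p$.

Fix integers $N,n\ge1$. For $0\le j,k<N$ put
\[
s_j=\iota_1(w_j)\iota_2(g^{nj}),\qquad t_k=\iota_1(w_kg^{*k})\iota_2(p).
\]
Then $s_j^*s_k=t_j^*t_k=\delta_{jk}\,\iota_1(p)\iota_2(p)$, and $\iota_1(p)\iota_2(p)$ is a non-zero projection. It follows that $\|\sum c_{jk}s_jt_k^*\|=\|[c_{jk}]\|$ for every scalar matrix $[c_{jk}]$. The same holds for the elements $s_j',t_k'$ obtained by interchanging $\iota_1$ and $\iota_2$.

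Since $s_jt_k^*=\iota_2(g^{nj})\iota_1(w_jg^kw_k^*)$, equation \eqref{eq-chi} gives
\[
\chi\Bigl(\sum_{j,k}\zeta^{2njk}s_jt_k^*\Bigr)=\sum_{j,k}s_j'(t_k')^*.
\]
The matrix with all entries equal to $1$ has norm $N$, and so
\[
N\le\|\chi\|\,\bigl\|[\zeta^{2njk}]_{j,k=0}^{N-1}\bigr\|.
\]
If $\eta$ is a primitive $N$-th root of unity, then $[\eta^{jk}]$ is $\sqrt{N}$ times a unitary matrix. When $\zeta^2$ has order $d$, the choice $N=d$, $n=1$ therefore gives $\|\chi\|\ge\sqrt{d}$. When $\zeta$ is not a root of unity, we fix any $N$ and let $\zeta^{2n}$ approach $\mathrm{e}^{2\pi\ii/N}$. This gives $\|\chi\|\ge\sqrt{N}$ for all $N$, which is impossible.
\end{proof}

\subsection{Braided tensor products}\label{app-BTP}
Let $\sX,\sY$ be \cst-algebras with actions of $\TT$, and let $\zeta\in\TT$ be arbitrary. The construction of Section \ref{sect-def} gives $\sX\boxtimes_\zeta\sY\subseteq\C(\TT^2_\zeta)\tens\sX\tens\sY$.

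The more general product of \cite{MRWI,MRWII} requires actions of the Drinfeld double $\TT\times\ZZ$. We let $\ZZ$ act through $\TT$ as in Section \ref{sect-def}, and we use the conventions of \cite[Appendix A.1]{KS}. Represent $\sX$ and $\sY$ faithfully and covariantly on graded Hilbert spaces $\sH=\bigoplus\sH_k$ and $\sK=\bigoplus\sK_l$, so that elements of degree $n$ raise the grading by $n$. Let $p_l$ be the projection onto $\sK_l$. The $\mathrm{R}$-matrix acts on $\sH\tens\sK$ as $\mathcal{R}=\sum_lZ^l\tens p_l$, where the unitary $Z$ comes from the representation of $\ZZ$ and satisfies $ZaZ^*=\zeta^{\deg(a)}a$. By definition, $\sX\boxtimes\sY$ is the closed span of the products $\iota_\sX(a)\iota_\sY(b)$, where
\begin{equation}\label{eq-MRW}
\iota_\sX(a)=\mathcal{R}(a\tens\I)\mathcal{R}^*=a\tens D^{\deg(a)},\qquad\iota_\sY(b)=\I\tens b
\end{equation}
and $D=\sum_l\zeta^lp_l$. The comparison made in \cite{KS} is now an instance of Fell's absorption trick.

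\begin{theorem}
There is an isomorphism $\sX\boxtimes\sY\to\sX\boxtimes_\zeta\sY$ which intertwines the embeddings of $\sX$ and of $\sY$. In particular it is equivariant.
\end{theorem}

\begin{proof}
The GNS representation of the faithful trace of $\C(\TT^2_\zeta)$ acts on $\ell^2(\ZZ^2)$ by $U\delta_{i,j}=\zeta^j\delta_{i+1,j}$ and $V\delta_{i,j}=\delta_{i,j+1}$. Define a unitary $W$ on $\ell^2(\ZZ^2)\tens\sH\tens\sK$ by
\[
W(\delta_{i,j}\tens\xi\tens\eta)=\zeta^{jk}\delta_{i+k,j+l}\tens\xi\tens\eta,\qquad\xi\in\sH_k,\ \eta\in\sK_l.
\]
Let $a\in\sX$ and $b\in\sY$ have degrees $n$ and $m$. Evaluating on these vectors shows that
\[
W(\I\tens a\tens D^n)=(U^n\tens a\tens\I)W,\qquad W(\I\tens\I\tens b)=(V^m\tens\I\tens b)W.
\]
So $T\mapsto W(\I\tens T)W^*$ is the required isomorphism.
\end{proof}

\subsection{Bosonization}
In \cite{KMRW} the bosonization is the universal \cst-algebra $B$ generated by $A$ and a unitary $z$ with $zaz^*=\zeta^{-\deg(a)}a$. Its comultiplication is given by
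\[
z\mapsto z\tens z,\qquad\alpha\mapsto\alpha\tens\alpha-q\gamma^*z\tens\gamma,\qquad\gamma\mapsto\gamma\tens\alpha+\alpha^*z\tens\gamma.
\]
In \cite[Proposition 6.3, Theorem 6.4]{MRWII} it is $A\boxtimes\C(\TT)$, where $\TT$ acts on $\C(\TT)$ by translation and $\ZZ$ acts trivially. The comultiplication there is $\Psi\circ(\Delta\boxtimes\id)$, where the $*$-homomorphism $\Psi$ is determined by $\iota_1(a)\mapsto a\tens\I$, $\iota_2(b)\mapsto z^{\deg(b)}\tens b$ and $\iota_3(z)\mapsto z\tens z$.

\begin{proposition}
The two bosonizations are isomorphic, with generators mapped to generators.
\end{proposition}

\begin{proof}
Formula \eqref{eq-MRW} does not involve the action of $\ZZ$ on the second factor. We may therefore apply it with $\sK=\ell^2(\ZZ)$ and $z$ acting as the shift. It exhibits $A\boxtimes\C(\TT)$ as the image of the regular representation of the crossed product $B=A\rtimes\ZZ$. This representation is faithful, since $\ZZ$ is amenable. Finally $\Psi\circ(\Delta\boxtimes\id)$ sends $z$ to $z\tens z$ and $u_{i1}$ to $\sum_ku_{ik}z^{k-1}\tens u_{k1}$, which are the formulas above.
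\end{proof}

\end{document}
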